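\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\par{\em Proof.\ }}{\hfill$\Box$\par\bigskip}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bc}{{\bf c}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bz}{{\bf z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\spn}[1]{\langle #1\rangle}

\title{On lifting codes over arbitrary alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
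The $r$-th lift of a code $C\subseteq Q^n$ is the code over $Q^r$ formed
by the $r\times n$ arrays with all rows in $C$. For a linear code this
amounts to extending the ground field, and Rif\`a and Zinoviev proved that
the lifts of Hamming codes are completely regular. We characterize all
codes with a completely regular lift, for any $r\geq2$ and with no
assumption on linearity, alphabet or minimum distance, and we find the
intersection arrays. Those with minimum distance $d\geq3$ are the MDS
codes with $d=3$, the Hamming codes with symbols in a vector space, and a
new family of nonadditive codes, which exists only for redundancy three
and characteristic two. In particular, we correct the converse theorem
stated by Rif\`a and Zinoviev for linear codes.
\end{abstract}

\section{Introduction and Background}

Let $Q$ be a set of $q\geq2$ symbols, where $q$ need not be a prime power.
A {\em code} of length $n$ is a nonempty subset $C$ of $Q^n$. We write
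$E=\{1,\ldots,n\}$ for the set of coordinates, $d$ for the minimum Hamming
distance, $\rho$ for the covering radius, and $C(\ell)$ for the set of
words at distance $\ell$ from $C$. Two codes are {\em equivalent} if one
is obtained from the other by permuting the coordinates and renaming the
symbols in each coordinate. A code is {\em additive} if it is a subgroup
of a product of abelian groups, and {\em MDS} if $|C|=q^{n-d+1}$. For
$1\leq w<q$, a {\em $w$-fold parity code} (also known as a $w$-fold MDS
code) is a code in which any choice of symbols in any $n-1$ coordinates
has exactly $w$ completions.

\begin{definition}[\cite{Neum}]
A code $C$ is completely regular if there are numbers $b_\ell,c_\ell$ such
that each word of $C(\ell)$ has $b_\ell$ neighbors in $C(\ell+1)$ and
$c_\ell$ neighbors in $C(\ell-1)$. Its intersection array is
$(b_0,\ldots,b_{\rho-1};c_1,\ldots,c_\rho)$.
\end{definition}

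By \cite[Th.~4.1]{Neum}, this is equivalent to the definition of Delsarte
\cite{Dels}: the number of codewords at any given distance from a word
$\bx$ depends only on $d(\bx,C)$.

\begin{definition}
The interleaving of codes $C^j\subseteq Q_j^n$, $j=1,\ldots,r$, is the
code of length $n$ over $Q_1\times\cdots\times Q_r$ formed by the
$r\times n$ arrays whose $j$-th row is in $C^j$ for every $j$. The lift
$C_r$ is the interleaving of $r$ copies of $C$.
\end{definition}

When $C$ is linear over $\F_q$, a basis of $\F_{q^r}$ identifies $C_r$
with the code over $\F_{q^r}$ that has the same parity check matrix as $C$
\cite[Prop.~2.1]{Lift}. Call a coordinate {\em free} if membership in $C$
does not depend on it. Deleting a free coordinate does not affect the
complete regularity of any $C_r$, so we always delete such coordinates,
and we leave aside the code $Q^n$.

Rif\`a and Zinoviev \cite[Ths.~2.9, 2.12]{Lift} proved that the lifts of a
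Hamming code are completely regular, with the intersection arrays of the
bilinear forms graphs. They later connected this construction with
Kronecker products over different fields \cite{Kron}. They also stated a
converse \cite[Th.~2.13]{Lift}, repeated in the survey
\cite[Th.~4.4]{Survey}: a nontrivial linear code with $d\geq3$ and a
completely regular lift is a Hamming code. We know of no earlier converse
for nonlinear codes.

An easy example shows that the linear statement needs a correction. A
$[4,2,3]_5$ code is neither a Hamming code nor a lift of one. But its
lifts are $[4,2,3]$ codes, and these are completely regular over every
field, by a criterion of Delsarte (see \cite{MDS}).

In the present paper we solve the problem for all codes. In
Section~\ref{s2} we show that one lift $C_r$ with $r\geq2$ is completely
regular if and only if all of them are, and that this happens exactly when
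the sizes of the shortened codes of $C$ are governed by a projective
geometry. Interleavings of different codes with $d\geq2$ are covered too.
In Sections~\ref{s3} and~\ref{s4} we find all the codes that belong to a
projective space of dimension at least two. A finite field appears without
being assumed. Besides the Hamming codes, we obtain one more family,
attached to the planes of even order at least four. The resulting
classification is Theorem~\ref{main}; for $d\geq3$ it takes the short form
given in Corollary~\ref{d3}.

Some of the ingredients are known. The codes that arise are quasi-uniform
in the sense of \cite{CGB}, and for $d\geq2$ they are almost affine in the
sense of \cite{SA}. That a complete quadrilateral in an almost affine code
produces a group (Lemma~\ref{group}(iii)) is due to Mat\'u\v{s}
\cite{Mat}. Lemma~\ref{add} is the classical coordinatization argument of
von Staudt and von Neumann. We prove both in the form that we need.

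\section{Lifting arbitrary $q$-ary codes}\label{s2}

Two words {\em differ within} $S\subseteq E$ if they agree outside $S$.
Denote by $C[\bx,S]$ the set of codewords that differ from $\bx$ within
$S$, and put
\[
\alpha_{\bx}(S)=|C[\bx,S]|,\qquad
U(S)=\{\bx\in Q^n:\ \alpha_{\bx}(S)>0\}.
\]

By a {\em geometry} we mean a family of subsets of $E$, called {\em
flats}, which contains $\emptyset$ and $E$, is closed under intersection,
forms a modular lattice, and whose minimal nonempty members, the {\em
points}, partition $E$. We write $\spn S$ for the least flat containing
$S$, $\rk S$ for its rank, and $F\vee G=\spn{F\cup G}$. Lines are flats of
rank two. The geometry has {\em type} $(m,s)$ if $\rk E=m$ and every line
has $s+1$ points; we take $s=1$ if $m=1$.

The following facts are standard \cite{Birk}. If $s=1$, every union of
points is a flat. If $s\geq2$, the geometry is a projective space of
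dimension $m-1$ and order $s$ (not necessarily over a field when
$m\leq3$), and no flat is a union of two proper subflats. In both cases a
flat of rank $\ell$ has $[\ell]=1+s+\cdots+s^{\ell-1}$ points, and
$s^{\ell-1}$ of its hyperplanes miss a given one of these points.

\begin{definition}\label{proj}
A code $C$ is modular with respect to a geometry if
\[
\alpha_{\bc}(S)=q^{|S|}/g(\spn S)\qquad(\bc\in C,\ S\subseteq E),
\]
where $g$ is a strictly increasing function on flats such that
$g(F\cap G)\,g(F\vee G)=g(F)\,g(G)$. It is projective if, moreover, the
geometry has a type $(m,s)$, all points have the same size $\lambda$, and
$g(F)=v^{\rk F}$ for some $v>1$. In this case we put
$w=q/v=\alpha_{\bc}(\{i\})$.
\end{definition}

\begin{lemma}\label{count}
Assume that $\alpha_{\bc}(S)=\kappa(S)$ does not depend on $\bc\in C$, for
every $S$, and put $g(S)=q^{|S|}/\kappa(S)$. Then
\[
|U(S)|=|C|\,g(S),\qquad
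|U(S)\cap U(T)|=|C|\,\frac{g(S)\,g(T)}{g(S\cup T)}.
\]
\end{lemma}

\begin{proof}
We have $\alpha_{\bx}(S)=\kappa(S)$ for all $\bx\in U(S)$. Counting the
choices of $\bx\in Q^n$, $\bc\in C[\bx,S]$ and $\bc'\in C[\bx,T]$ in two
ways gives
\[
|U(S)\cap U(T)|\,\kappa(S)\kappa(T)=|C|\,\kappa(S\cup T)\,q^{|S\cap T|}.
\]
This is the second formula, and the first is the case $S=T$.
\end{proof}

\begin{proposition}\label{flat}
Let $C$ be modular. Then $U(S)=U(\spn S)$ and, for all flats $F,G$,
\begin{equation}\label{meet}
U(F)\cap U(G)=U(F\cap G).
\end{equation}
Hence for each word $\bx$ there is a least flat $F_{\bx}$ with
$\bx\in U(F_{\bx})$, and $d(\bx,C)=\rk F_{\bx}$. The numbers of neighbors
of $\bx$ that are closer to $C$ and farther from $C$ are, respectively,
\begin{equation}\label{bc}
\sum_{P\subseteq F_{\bx}}|P|\,w_PN(F_{\bx},P),\qquad
\sum_{P\not\subseteq F_{\bx}}|P|\,\bigl(q-w_PN(F_{\bx}\vee P,P)\bigr).
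\end{equation}
Here $P$ runs over points, $w_P=q/g(P)$, and $N(G,P)$ is the number of
hyperplanes of $G$ that miss $P$.
\end{proposition}

\begin{proof}
In each of the two equalities one inclusion is clear, and the
cardinalities agree by Lemma~\ref{count}. The distance $d(\bx,C)$ is the
least size of a set $S$ with $F_{\bx}\subseteq\spn S$, which is
$\rk F_{\bx}$.

Fix $i\in P$, put $G=F_{\bx}\vee P$, and let $\by$ run over the $q$ words
that differ from $\bx$ within $\{i\}$. For a flat $F\supseteq P$ we have
$\bx\in U(F)$ if and only if $\by\in U(F)$, so $F_{\by}\vee P=G$. Thus
$F_{\by}$ is either $G$ or a hyperplane $F$ of $G$ that misses $P$. For
each such $F$,
\[
\sum_{\by}\alpha_{\by}(F)=\alpha_{\bx}(F\cup\{i\})
=\kappa(F\cup\{i\})=w_P\,\kappa(F),
\]
so exactly $w_P$ of the words $\by$ have $F_{\by}=F$. Summing over $i$
gives~(\ref{bc}).
\end{proof}

\begin{theorem}\label{array}
If $C$ is projective, then $C_r$ is completely regular for every
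$r\geq1$, with
\[
b_\ell=\lambda w^r\,([m]-[\ell])\,(v^r-s^\ell),\qquad
c_\ell=\lambda w^r\,s^{\ell-1}[\ell].
\]
Its covering radius is the least $\ell$ such that $\ell=m$ or
$s^\ell=v^r$.
\end{theorem}

\begin{proof}
The numbers $\alpha(S)$ multiply under interleaving. So $C_r$ is
projective with the same geometry and with parameters $q^r,v^r,w^r$. Now
apply~(\ref{bc}). The covering radius is the first $\ell$ with $b_\ell=0$.
\end{proof}

For the converse we must recover the geometry from the code. Let $\chi$ be
the characteristic function of $C$. Let $J_i$ be the operator that
averages a real function on $Q^n$ over the $i$-th symbol, and put
$J_S=\prod_{i\in S}J_i$. These are commuting orthogonal projections, and
$\alpha_{\bx}(S)=q^{|S|}(J_S\chi)(\bx)$. Therefore
\[
\cl(S)=\{i\in E:\ J_iJ_S\chi=J_S\chi\}
\]
is a closure operator, and $U(\cl(S))=U(S)$. Since no coordinate is free,
$\cl(\emptyset)=\emptyset$. A superscript $j$ will refer to the code
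$C^j$.

\begin{lemma}\label{key}
Let $r\geq2$ and let $C^1,\ldots,C^r$ be codes without free coordinates,
whose interleaving $D$ is completely regular. Then they all have the same
closure operator $\cl$. Moreover, if $\bx\in U^j(T)$ and
$|T|=d(\bx,C^j)$, then for every $S$
\begin{equation}\label{crit}
\bx\in U^j(S)\iff T\subseteq\cl(S).
\end{equation}
\end{lemma}

\begin{proof}
Take such $\bx$ and $T$, and suppose that $\bx\in U^j(S)$. We claim that
$T\subseteq\cl^k(S)$ for all $k\neq j$. Let $i\in T$. Form an array $X$
with $\bx$ in row $j$, a variable word $\by$ in row $k$, and fixed
codewords in the other rows. Let $p(R)\geq0$ be the product of the numbers
$\alpha(R)$ of the rows other than $k$, so that $p(S)>0$. Put
\[
\Phi(\by)=\sum_{R\subseteq E}p(R)\,\alpha^k_{\by}(R)
=\sum_{Y\in D}2^{\,n-d(X,Y)}.
\]
If $\by\in U^k(\{i\})$, then $d(X,D)=|T|$. By complete regularity, $\Phi$
is constant on $U^k(\{i\})$. Hence $(1-J_i)\Phi$ vanishes on $C^k$, and
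\[
0=\bigl\langle\chi^k,(1-J_i)\Phi\bigr\rangle
=\sum_Rp(R)\,|Q_k|^{|R|}\,\bigl\|(1-J_i)J_R\chi^k\bigr\|^2 .
\]
All terms are nonnegative, so the term $R=S$ is zero. This proves the
claim.

Now let $i\in\cl^j(S)$. Since $i$ is not free, some $\bx\notin C^j$
differs from a word $\bc\in C^j$ only at $i$. Then
$\alpha^j_{\bx}(S)=\alpha^j_{\bc}(S)>0$, and the claim with $T=\{i\}$
gives $i\in\cl^k(S)$. So the closures coincide, and the claim is one half
of~(\ref{crit}). The other half follows from $U^j(\cl(S))=U^j(S)$.
\end{proof}

\begin{theorem}\label{conv}
Let $r\geq2$ and let $C^1,\ldots,C^r$ be codes of length $n$ without free
coordinates. Assume that they are all equal, or that none of them has two
codewords at distance one. Then their interleaving $D$ is completely
regular if and only if they are all projective with respect to the same
geometry.
\end{theorem}

\begin{proof}
If they are projective with the same geometry, then so is $D$, and
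Theorem~\ref{array} applies. Conversely, let $D$ be completely regular,
and let $C$ be one of the codes $C^j$.

First we show that $\alpha_{\bc}(S)$ does not depend on $\bc\in C$. Suppose
that the codes are equal. The sum $\sum_R\alpha_X(R)$, computed in $D$, is
the same for all $X\in D$, as in the previous proof. Using arrays whose
rows are $\bc$ or $\bc'$, we get
\[
\sum_R\bigl(\alpha_{\bc}(R)^{r-1}-\alpha_{\bc'}(R)^{r-1}\bigr)
\bigl(\alpha_{\bc}(R)-\alpha_{\bc'}(R)\bigr)=0,
\]
so $\alpha_{\bc}=\alpha_{\bc'}$. Under the other hypothesis, let
$i\notin S$. If $i\in\cl(S)$, then
$\alpha_{\bc}(S\cup\{i\})=q\,\alpha_{\bc}(S)$. If not, then
by~(\ref{crit}) no neighbor of $\bc$ in direction $i$ lies in $U(S)$, so
$\alpha_{\bc}(S\cup\{i\})=\alpha_{\bc}(S)$. We conclude by induction on
$|S|$.

Thus Lemma~\ref{count} applies, and $g(S)=g(\cl(S))$. Take the closed sets
as flats. Then (\ref{crit}) implies~(\ref{meet}), and so
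$g(F\cap G)g(F\vee G)=g(F)g(G)$. For each $i$ choose
$\bx\in U(\{i\})\setminus C$. By~(\ref{crit}), $\bx\in U(F)$ exactly for
the flats $F$ containing $i$. Hence $g$ is strictly increasing. Also, if
$i\in\cl(\{k\})$, then $\bx\in U(\{k\})$, and (\ref{crit}) with $T=\{k\}$
gives $k\in\cl(\{i\})$. So the sets $\cl(\{i\})$ are the minimal nonempty
flats, and they partition $E$. A lattice with a strictly increasing
valuation, here $\log g$, is modular \cite{Birk}. Therefore all the $C^j$,
and $D$, are modular with respect to one geometry.

The flat $F_X$ of an array is the join of the flats of its rows. As
$r\geq2$, every point and every line occurs as some $F_X$. Apply
(\ref{bc}) to $D$. A point $P$ gives $c_1=|P|\prod_jw^j_P$. A line with
$t$ points gives $c_2=t(t-1)c_1$. So the geometry has a type $(m,s)$.

It remains to see that $|P|$ and $w^j_P$ do not depend on $P$, since
$g(F)$ is the product of the numbers $g(P)$ over a basis of $F$. Under the
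second hypothesis $w^j_P=1$ and $|P|=c_1$. Under the first,
$c_1=|P|w_P^r$, so it is enough to treat one of the two numbers. If
$s\geq2$, any two points $P,P'$ are collinear with a third point $P''$,
and $g(P)g(P'')=g(P')g(P'')$. If $s=1$, then (\ref{bc}) gives
$b_1=b_0-|P|q^r+c_1$.
\end{proof}

\section{Hamming codes and twisted Hamming codes}\label{s3}

In this section $C$ is a projective code. A {\em move within} $S$ replaces
a codeword $\bc$ by a word of $C[\bc,S]$. A {\em triple} is a set of three
distinct collinear points. We identify a set of points with its union.

\begin{lemma}\label{exch}
If two codewords $\ba,\bb$ differ within $F\cup G$, where $F$ and $G$ are
flats, then some codeword agrees with $\ba$ outside $G$ and with $\bb$
outside $F$.
\end{lemma}

\begin{proof}
A word with these two properties lies in $U(F)\cap U(G)=U(F\cap G)$, so it
can be corrected within $F\cap G$.
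\end{proof}

Say that a set of points is {\em generated} by a family of triples from an
independent subset $B$, if it can be ordered so that each point outside
$B$ forms a triple of the family with two earlier points. Every flat is
generated by its triples from any of its bases. Indeed, each new point of
$G\vee P$ lies on a line joining $P$ to a point of $G$.

\begin{lemma}\label{elim}
If two codewords differ within a set generated from $B$ by a family of
triples, then they are joined by a sequence of moves within these triples
and within points of $B$.
\end{lemma}

\begin{proof}
For a triple $\{P,P',P''\}$ we have $U(P)\subseteq U(P'\cup P'')$, so a
move within it can give any values to the coordinates in $P$. Going
through the points from last to first, we make the two codewords agree
outside $B$. Then Lemma~\ref{exch} lets us treat the points of $B$ one at
a time.
\end{proof}

\begin{lemma}\label{local}
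Let $s\geq2$ and let $F$ be a flat of rank at most $m-2$. For $\bc\in C$,
the restriction of $C[\bc,F]$ to $F$ depends only on $\bc|_F$.
\end{lemma}

\begin{proof}
By Lemma~\ref{exch}, a move within a flat disjoint from $F$ does not
change this restriction. By Lemma~\ref{elim}, it is enough to generate the
points outside $F$ by triples whose lines miss $F$.

Start with a flat $G_0$ complementary to $F$. Suppose that $G\setminus F$
has been generated from a basis of a proper flat $G\supseteq G_0$. Add to
the basis a point $P$ outside $G\cup F$, and put $G'=G\vee P$. Let $P'$ be
a point of $G'$ outside $G$ and outside $F\vee P$. The line $PP'$ misses
$F$ and meets $G$, so $P'$ is generated. Such points $P'$ exist, because
$F\vee P\neq E$ does not contain $G_0$. Any remaining point $P''$ of
$G'\setminus(G\cup F)$ has $F\vee P''=F\vee P$. So the line $P'P''$ misses
$F$, and $P''$ is generated too.
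\end{proof}

Call a projective code {\em simple} if $\lambda=w=1$. Then the points are
the coordinates, and $\alpha_{\bc}(S)=q^{|S|-\rk S}$. The next proposition
reduces the problem to simple codes, by the familiar device of replacing
symbols with the classes of a partition (see, for example, \cite{Phelps}).

\begin{proposition}\label{reduce}
{\rm(i)} The projective codes with $s=1$ are the Cartesian products of $m$
$w$-fold parity codes of length $\lambda$.

{\rm(ii)} The projective codes with $s\geq2$ and $m\geq3$ are the codes
\begin{equation}\label{concat}
C=\{\bx\in Q^n:\ (\phi_P(\bx|_P))_P\in C^0\},
\end{equation}
where $C^0$ is a simple projective code of type $(m,s)$ over $v$ symbols,
and each $\phi_P$ maps $Q^P$ onto these symbols, with $w$-fold parity
codes as fibers.
\end{proposition}

\begin{proof}
Since $U(\{i\})=U(P)$ for $i\in P$, the restriction $K_P(\bc)$ of
$C[\bc,P]$ to $P$ is a $w$-fold parity code. If $s=1$, then $E\setminus P$
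is a flat, so $C=\prod_PK_P(\bc)$ by Lemma~\ref{exch}. The converse in (i)
is immediate.

In case (ii), $E\setminus P$ spans $E$, so every word of $Q^P$ is the
restriction of a codeword. By Lemma~\ref{local}, the distinct sets
$K_P(\bc)$ partition $Q^P$. There are $q/w=v$ of them, and $C$ is a union
of products of such sets. So $C$ has the form~(\ref{concat}) for some code
$C^0$. For any code of this form, if $S^0$ is the set of points that meet
$S$ and $\bc^0$ is the image of $\bc$, then
$\alpha_{\bc}(S)=\alpha^0_{\bc^0}(S^0)\,q^{|S|}/v^{|S^0|}$. Hence $C$ is
projective with the given parameters exactly when $C^0$ is simple
projective.
\end{proof}

Now we construct simple codes. Let $s$ be a prime power and let
$h_1,\ldots,h_n\in\F_s^m$ be the columns of a parity check matrix $H$ of a
Hamming code. They represent the points of $PG(m-1,s)$. For a nonzero
finite vector space $V$ over $\F_s$, put
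\[
H\bx=\sum_ih_i\otimes x_i,\qquad \Ham(V)=\{\bx\in V^n:\ H\bx=0\}.
\]
This is a simple projective code, namely the lift of the Hamming code with
$r=\dim V$. For independent vectors $h,u$, let $T(h,u)$ be the triple
represented by $h,u,h+u$. For $\xi\in V$, let $\ba(h,u,\xi)$ be the
codeword supported in $T(h,u)$ whose three terms in $H\bx$ are
$h\otimes\xi$, $u\otimes\xi$ and $-(h+u)\otimes\xi$.

Let $m=3$, let $W$ be another such space, and let
$f:\Ham(V)\to\F_s^3\otimes W$ be a function. Define a code over
$V\times W$ by
\[
C_f=\{(\bx,\by):\ H\bx=0,\ H\by=f(\bx)\}.
\]
Write $\Delta_{\ba}f(\bx)=f(\bx+\ba)-f(\bx)$. Call $f$ {\em admissible} if
$\Delta_{\ba}f(\bx)\in\spn{h,u}\otimes W$ whenever $\ba\in\Ham(V)$ is
supported in the line $\spn{h,u}$. Counting the solutions $\by$ for each
$\ba$, we see that $C_f$ is simple projective with respect to $PG(2,s)$ if
and only if $f$ is admissible. Indeed, sets $S$ of rank other than two
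impose no condition.

\begin{definition}\label{twist}
Let $m=3$ and let $s\geq4$ be even. Let $\beta:V\times V\to W$ be a
nonzero biadditive map such that $\beta(\xi,\xi)=0$ and
$\beta(\mu\xi,\eta)=\mu^2\beta(\xi,\eta)$ for $\mu\in\F_s$. For
$h=(a,b,c)$ put $h^*=(bc,ac,ab)$, and let $\times$ denote the vector
product in $\F_s^3$. The twisted Hamming code of $\beta$ is $C_{f_\beta}$,
where
\[
f_\beta(\bx)=\sum_{i<j}(h_i^*\times h_j^*)\otimes\beta(x_i,x_j).
\]
\end{definition}

\begin{proposition}\label{tw}
A twisted Hamming code is simple projective, and it is not equivalent to
any additive code.
\end{proposition}

\begin{proof}
In characteristic two, $h^*+u^*+(h+u)^*=h\times u$. Also
$(\mu h)^*=\mu^2h^*$. So for $\ba=\ba(h,u,\xi)$ we have $f_\beta(\ba)=0$
and
\[
\Delta_{\ba}f_\beta(\bx)
=\sum_{i,j}(h_i^*\times h_j^*)\otimes\beta(x_i,a_j)
=\sum_i\bigl(h_i^*\times(h\times u)\bigr)\otimes\beta(x_i,\xi).
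\]
This lies in $\spn{h,u}\otimes W$. A word of $\Ham(V)$ supported in a line
is a sum of such words $\ba$ on that line, so $f_\beta$ is admissible. For
$\bb=\ba(h',u',\eta)$ we obtain
\begin{equation}\label{second}
\Delta_{\ba}\Delta_{\bb}f_\beta
=\bigl((h'\times u')\times(h\times u)\bigr)\otimes\beta(\xi,\eta).
\end{equation}

Since $s\geq4$, we can take the two triples disjoint and on different
lines. If $\beta(\xi,\eta)\neq0$, then (\ref{second}) is not zero. So
$(0,0)$, $(\ba,0)$ and $(\bb,0)$ are codewords, but $(\ba+\bb,0)$ is not.
In an additive code, two moves from one codeword within disjoint sets can
always be made together, and equivalence preserves this property.
\end{proof}

\section{Classification of simple projective codes}\label{s4}

Throughout this section $C$ is simple projective, with $s\geq2$ and
$m\geq3$, and $Q_k$ is the alphabet of coordinate $k$. The condition
$\alpha_{\bc}(S)=q^{|S|-\rk S}$ is equivalent to the following two:
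\begin{itemize}
\item[(I)] codewords that differ within an independent set are equal;
\item[(II)] if $B\subseteq S$ and $\spn B=\spn S$, then the words of
$C[\bc,S]$ take all possible values on $S\setminus B$, for every
$\bc\in C$.
\end{itemize}
We will also use these consequences of (II) and of Lemma~\ref{exch}:
\begin{itemize}
\item[(III)] if $S\cap S'=\emptyset$ and $E\setminus(S\cup S')$ spans $E$,
then a function on $C$ that is determined by $\bc|_S$, and also by
$\bc|_{S'}$, is constant;
\item[(IV)] if two distinct lines $L,L'$ meet at $k$, then a move within
$L'$ does not change the restriction of $C[\bc,L]$ to $L\setminus\{k\}$.
\end{itemize}

Let $T=\{i,j,k\}$ be a triple on a line $L$. The $q$ words of $C[\bc,T]$
take each value once in each coordinate of $T$. They define bijections
$\theta^T_{ki}(\bc):Q_i\to Q_k$, with
$\theta_{ki}\theta_{ij}=\theta_{kj}$. By (IV), a move within another line
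through $k$ does not change $\theta^T_{ij}$.

Say that two triples $T,T'$ {\em cross at} $k$ if both contain $k$ and
their lines are different. In that case define an operation on $Q_k$ as
follows. Given $x,y\in Q_k$, take $\ba\in C[\bc,T]$ with $a_k=x$ and
$\bb\in C[\bc,T']$ with $b_k=y$. By Lemma~\ref{exch} and (I), exactly one
codeword agrees with $\ba$ outside $T'$ and with $\bb$ outside $T$. Let
$x\circ y$ be its $k$-th symbol. Thus
\begin{equation}\label{circ}
x\circ y=\theta^T_{ki}(\bb)\,\theta^T_{ki}(\bc)^{-1}(x).
\end{equation}
The symbol $c_k$ is a unit, and exchanging $T$ with $T'$ gives the
opposite operation. Denote by $\Gamma(T,T',\bc)$ the set of the $q$
permutations $x\mapsto x\circ y$.

Writing $T'=T_k=\{k,i',j'\}$, we complete $T,T'$ to a {\em quadrilateral}
by putting
\[
k'=ij'\cap ji',\qquad T_i=\{i,j',k'\},\qquad T_j=\{j,i',k'\}.
\]
Its set of six points is denoted by $K$. Two crossing triples are {\em
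perspective from} a point $u$, lying on neither of their lines, if the
projection from $u$ maps one onto the other.

\begin{lemma}\label{group}
Fix $\bc\in C$ and let $T,T'$ cross at $k$.
\begin{itemize}
\item[\rm(i)] If $T'$ and $T''$ cross at $k$ and are perspective from a
point of $L$, then $(T,T')$ and $(T,T'')$ define the same operation.
\item[\rm(ii)] The operation is commutative, so
$\Gamma(T,T',\bc)=\Gamma(T',T,\bc)$.
\item[\rm(iii)] $\Gamma(T,T',\bc)$ is a regular abelian group, and in a
quadrilateral
\begin{equation}\label{conj}
\Gamma(T,T_k,\bc)
=\theta^T_{ki}(\bc)\,\Gamma(T,T_i,\bc)\,\theta^T_{ki}(\bc)^{-1}.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $u\in L$ be the center of perspectivity. Take $\bb'\in C[\bc,T']$
and $\bb''\in C[\bc,T'']$ with $b'_k=b''_k$. By (IV), $C[\bb',L]$ and
$C[\bb'',L]$ have the same restriction to $L\setminus\{k\}$. The words
$\bb',\bb''$ also differ within the union of two lines through $u$, both
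different from $L$. By Lemma~\ref{exch} and (IV), the restrictions to
$L\setminus\{u\}$ are the same too. Hence, for $\ba\in C[\bb',L]$, the
word equal to $\ba$ on $L$ and to $\bb''$ elsewhere lies in
$U(\{k\})\cap U(\{u\})=C$. As $\bb'$ and $\bb''$ agree on $L$, we get
$\theta^T(\bb')=\theta^T(\bb'')$, and (\ref{circ}) applies.

(ii) Let $T_1=\{k,i_1,j_1\}$ and $T_2=\{k,i_2,j_2\}$ cross. Put
$i_3=i_1i_2\cap j_1j_2$, $j_3=i_2j_1\cap ki_3$ and $T_3=\{k,i_3,j_3\}$.
This is a triple on a third line through $k$. The pairs $(T_1,T_2)$,
$(T_1,T_3)$ and $(T_2,T_3)$ are perspective from $i_3$, $i_2$ and $j_1$,
respectively. Let $\circ_{ab}$ be the operation of $(T_a,T_b)$. By (i),
$\circ_{31}=\circ_{32}$, $\circ_{21}=\circ_{23}$ and
$\circ_{12}=\circ_{13}$. Taking opposites in the first equality, we find
$\circ_{12}=\circ_{13}=\circ_{23}=\circ_{21}$.

(iii) Put $\Theta_{ij}=\{\theta^T_{ij}(\bb):\bb\in C[\bc,K]\}$. Two words
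of $C[\bc,K]$ with the same symbol at $k'$ differ within $T\cup T_k$. By
Lemma~\ref{exch}, they are joined by a move within $T$ and a move within
$T_k$. So $\theta^T_{ij}(\bb)$ is a function of $b_{k'}$, and
$|\Theta_{ij}|\leq q$. Likewise $\theta^T_{jk}(\bb)$ is a function of
$b_{i'}$. By (II), all pairs $(b_{k'},b_{i'})$ occur. Hence
$\Theta_{ij}\Theta_{jk}=\Theta_{ik}$, and the same holds for every
ordering of $i,j,k$.

Identify the three alphabets by $\theta^T(\bc)$. Then all six sets
$\Theta$ contain the identity, so they coincide and form a group of order
at most $q$. By~(\ref{circ}), this group contains, and so equals, both
$\Gamma(T,T_k,\bc)$ and $\Gamma(T,T_i,\bc)$. It is regular since
$c_k\circ y=y$, and abelian by (ii).
\end{proof}

\begin{lemma}\label{const}
The group $\Gamma(T,T')=\Gamma(T,T',\bc)$ does not depend on $\bc$. Let
$\G_k$ be the family of these groups, for all pairs crossing at $k$. Then
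the members of $\G_k$ normalize each other, their intersection $Z_k$ is
nontrivial, and every $\theta^T_{ki}(\bc)$ conjugates $\G_i$ onto $\G_k$.
If $m\geq4$, then $\G_k$ has only one member.
\end{lemma}

\begin{proof}
Let $L,L'$ be the lines of $T,T'$. Being a group, $\Gamma(T,T',\bc)$
consists of all quotients $\theta^T_{kj}(\bb)\theta^T_{kj}(\bb')^{-1}$
with $\bb,\bb'\in C[\bc,T']$.

Let $m\geq4$. By Lemma~\ref{local}, $\theta^T(\bb)$ depends only on
$\bb|_L$. So the group depends only on $T$ and on the symbols of $\bc$ in
$L\setminus\{k\}$. By symmetry, it also depends only on $T'$ and on the
symbols in $L'\setminus\{k\}$. By (III) it does not depend on $\bc$, and
then it depends on neither $T$ nor $T'$. The rest follows
from~(\ref{conj}).

Let $m=3$, and let $M\neq L$ be a line through $i$. Choose a third line
through $k$, meeting $M$ at $z$. Projecting $T'$ onto it from a suitable
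point of $L$, we get a triple $T''=\{k,z,z'\}$. By Lemma~\ref{group}(i) we
may use $T''$ instead of $T'$. The restriction of $C[\bc,T\cup T'']$ to
$\{j,k,z'\}$ is a Latin square with $q^2$ entries. It determines the
group, since it lists the bijections $\theta^T_{kj}(\bb)$. The larger set
$C[\bc,M\cup\{j,k,z'\}]$ has $q^{|M|}$ words, and its restriction to
$\{j,k,z'\}$ has fibers of size $q^{|M|-2}$. So the two restrictions are
equal, and a move within $M$ does not change the group. The same holds for
lines $M\neq L$ through $j$, and for moves within $T$.

Now take a point $o\notin L$. Filling first the lines $oi$ and $oj$, and
then the other lines $M\neq L$ through $i$, we see that
\begin{equation}\label{gen}
\mbox{$T\cup(E\setminus L)$ is generated from $\{i,j,o\}$ by $T$ and
triples crossing $T$ at $i$ or $j$.}
\end{equation}
By Lemma~\ref{elim}, the group depends only on the symbols of $\bc$ in
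$L\setminus T$. By symmetry it depends only on those in $L'\setminus T'$,
so it is constant by (III).

Let $\G(T)$ be the family of the groups $\Gamma(T,T')$, where $T'$ crosses
$T$ at $k$. By Lemma~\ref{group}(i), we get all of them if $T'$ runs over
the triples through $k$ on any one line other than $L$. Two triples
$T_1,T_2$ crossing at $k$ are perspective from some point $u$, and then
$\Gamma(T_1,T')=\Gamma(T_2,T')$ for $T'$ on the line $ku$. Hence
$\G(T_1)=\G(T_2)$, and so $\G(T)=\G_k$ for every $T$ through $k$.

It now follows from~(\ref{conj}) that $\theta^T_{ki}(\bc)$ conjugates
$\G_i$ onto $\G_k$. As (\ref{conj}) holds for every codeword, each
$\theta^T_{ki}(\bb)\theta^T_{ki}(\bc)^{-1}$ normalizes each member of
$\G_k$. By~(\ref{circ}), the members normalize each other. The group they
generate is a product of abelian normal subgroups, so it is nilpotent by
Fitting's theorem and has a nontrivial center. This center lies in $Z_k$,
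because a regular abelian group is its own centralizer in the symmetric
group.
\end{proof}

\begin{lemma}\label{center}
The group $A=\{\bz\in\prod_kZ_k:\ \bz C=C\}$ is a simple projective code
over the alphabets $Z_k$, with the same geometry as $C$.
\end{lemma}

\begin{proof}
Conjugation by $\theta^T_{ji}(\bc)$ gives an isomorphism
$\tau^T_{ji}(\bc):Z_i\to Z_j$. For $\gamma\in Z_i$, applying
$\gamma,\tau^T_{ji}(\bc)(\gamma),\tau^T_{ki}(\bc)(\gamma)$ to the three
symbols of $\bc$ in $T$ gives a codeword. We claim that $\tau^T$ does not
depend on $\bc$.

A move within a triple crossing $T$ changes the maps $\theta^T$ only by an
element of one of the groups $\Gamma$, which commutes with the
corresponding group $Z$. So it does not change $\tau^T$. Consequently
$\tau^T(\bc)$ depends only on the symbols in $L\setminus T$. For $m=3$
this follows from~(\ref{gen}). For $m\geq4$ it follows from
Lemma~\ref{local}, since such moves change the symbols in $T$ one at a
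time and at will.

Complete $T$ to a quadrilateral, and let $L_i,L_j$ be the lines of
$T_i,T_j$. By what we just proved, $\tau^T,\tau^{T_i},\tau^{T_j}$ are
constant on $C[\bc,K]$. Starting from $\bc$, make the move within $T$ that
applies $\gamma$ at $i$. Then restore the $i$-th symbol by a move within
$T_i$, and the $j$-th symbol by a move within $T_j$. The result lies in
$C[\bc,T_k\cup\{k'\}]=C[\bc,T_k]$, so its symbol at $k'$ is that of $\bc$.
Since $Z_{k'}$ acts freely,
\[
\tau^{T_j}_{k'j}\bigl(\tau^T_{ji}(\gamma)\bigr)
=\tau^{T_i}_{k'i}(\gamma)^{-1}.
\]
Thus $\tau^T_{ji}(\bc)$ is also determined by the symbols in
$(L_i\setminus T_i)\cup(L_j\setminus T_j)$, and the claim follows from
(III).

So $A$ has elements supported in any given triple, with any given value at
one of its points. Let $B$ be a basis of a set $S$. Eliminating in
$\spn S$ as in Lemma~\ref{elim}, we find an element of $A$ supported in
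$S$ with any given values on $S\setminus B$. It is unique by (I), because
the groups $Z_k$ act freely.
\end{proof}

\begin{lemma}\label{add}
Let $A\subseteq\prod_kZ_k$ be an additive simple projective code with
$s\geq2$ and $m\geq3$. Then $s$ is a prime power and the geometry is
$PG(m-1,s)$. For any matrix $H$ representing this geometry, there are a
vector space $W$ over $\F_s$ and group isomorphisms $Z_k\to W$ that carry
$A$ onto $\Ham(W)$.
\end{lemma}

\begin{proof}
Write the groups additively. Put $Y=(\prod_kZ_k)/A$ and $Y_F=U(F)/A$, and
call the subgroups $Y_F$ {\em flat}. We have $|Y_F|=|Z_k|^{\rk F}$,
$Y_F+Y_G=Y_{F\vee G}$ and $Y_F\cap Y_G=Y_{F\cap G}$. Choose a basis
$e_1,\ldots,e_m$, and a point $e_0$ on none of the hyperplanes spanned by
basis points. Then $Y=\bigoplus_{a\geq1}Y_{e_a}$, and $Y_{e_0}$ projects
bijectively onto each summand. So we can write $Y=W^m$, with $Y_{e_0}$ as
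the diagonal.

For $a\neq b$, let $R_{ab}$ be the set of endomorphisms $\phi$ of $W$ such
that the subgroup $\{x:x_b=\phi x_a\}$ is flat. These subgroups correspond
to the $s$ hyperplanes that contain all basis points except possibly
$e_a,e_b$, and miss $e_b$. So $|R_{ab}|=s$, the maps $0$ and $1$ belong to
$R_{ab}$, and its nonzero members are invertible. For distinct $a,b,c$,
intersecting two such subgroups and adding $Y_{e_b}$ shows that
$R_{bc}R_{ab}\subseteq R_{ac}$. Hence all the $R_{ab}$ are one set $R$,
closed under multiplication.

The subgroups $\{(\phi_1x,\ldots,\phi_mx):x\in W\}$, where $\phi_a\in R$
and the first nonzero $\phi_a$ is $1$, are intersections of flat
subgroups. There are $[m]$ of them, so they are exactly the $Y_k$,
$k\in E$. The sum of those given by $(1,\phi,1,0,\ldots)$ and
$(1,\psi,0,0,\ldots)$ meets $\{x_1=0\}$ in
$\{(0,(\phi-\psi)x,x,0,\ldots)\}$. So $\phi-\psi\in R_{32}=R$. Thus $R$ is
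a finite division ring, that is, the field $\F_s$.

Now $Y_k=h_k\otimes W$, where the $h_k$ represent the points of
$PG(m-1,s)$. Comparing orders shows that ranks are preserved. The
isomorphisms $Z_k\to Y_k\to W$ carry $A$ onto $\Ham(W)$. By the
fundamental theorem of projective geometry, any other $H$ differs from
this one by a semilinear bijection and by scaling of the columns. These
are absorbed by composing the scalar action on $W$ with a field
automorphism and scaling the coordinates.
\end{proof}

\begin{corollary}\label{single}
The geometry of $C$ is $PG(m-1,s)$. If each $\G_k$ has one member, in
particular if $m\geq4$, then a renaming of symbols carries $C$ onto some
$\Ham(W)$ and each $Z_k$ onto the group of translations of $W$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{add} to the group $A$ of Lemma~\ref{center}. If the $Z_k$
are regular, then $|A|=|C|$, so $C$ is a single orbit of $A$.
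\end{proof}

From now on $m=3$ and $H$ is fixed. Let $h,u,u'$ be a basis of $\F_s^3$.
For $z\in\spn{h,u}\setminus\spn h$, the triples $T(h,u')$ and $T(h,u'+z)$
are perspective from $\spn z$. So the group $\Gamma(T(h,u),T(h,u'))$ does
not change if we add a vector of $\spn{h,u}$ to $u'$ or, by symmetry, a
vector of $\spn{h,u'}$ to $u$. Since elementary matrices generate
$SL_2(\F_s)$, the group depends only on $h$ and on $t=\det(h,u,u')$.
Denote it by $\Gamma^h_t$. Clearly
\begin{equation}\label{scale}
\Gamma^h_{-t}=\Gamma^h_t,\qquad \Gamma^{\mu h}_{\mu^3t}=\Gamma^h_t .
\end{equation}
For a basis $h,h',u$, the triples $T(h,h')$, $T(h,u)$ and $T(h',h+u)$
belong to a quadrilateral. So (\ref{conj}) shows that
\begin{equation}\label{transport}
\mbox{the bijection given by $T(h,h')$ conjugates $\Gamma^h_t$ onto
$\Gamma^{h'}_t$, for all $t$.}
\end{equation}

If $s=2$ there is only one value of $t$, and Corollary~\ref{single}
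applies. It follows that $\Gamma^h_t$ has exponent two for every even $s$.
Indeed, the $\F_2$-span of $h,u,u'$ is a Fano subplane $S$, and the same
group arises from the restriction of $C[\bc,S]$ to $S$, which is a simple
projective code of type $(3,2)$.

\begin{lemma}\label{two}
Let $f$ be admissible. Then a renaming of symbols carries $C_f$ onto
$\Ham(V\times W)$ or onto a twisted Hamming code.
\end{lemma}

\begin{proof}
We first compute the groups $\Gamma^h_t$ of $C_f$. Let $k=\spn h$. We read
the $k$-th symbol {\em with respect to} $h$, that is, we scale this
coordinate so that its column is $h$. Let $\ba=\ba(h,u,\xi)$,
$\bb=\ba(h,u',\eta)$ and $\bc=(\bx,\by)\in C_f$. As $f$ is admissible,
$\Delta_{\ba}\Delta_{\bb}f(\bx)=h\otimes\varepsilon$ for some
$\varepsilon\in W$. The equation $H\by=f(\bx)$ gives
\[
\bigl(c_k+(\xi,y)\bigr)\circ\bigl(c_k+(\eta,y')\bigr)
=c_k+(\xi+\eta,\ y+y'+\varepsilon).
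\]
So the elements of $\Gamma^h_t$ have the form
$\gamma(x,y)=(x+\eta,\,y+\psi(x))$. We call $\eta$ the {\em shift} of
$\gamma$. Those with zero shift are the translations by $\{0\}\times W$,
so $\eta$ determines $\psi$ up to a constant. Moreover,
\begin{equation}\label{eps}
\varepsilon=\varepsilon_t(x_k;\xi,\eta),\quad\mbox{where}\quad
\varepsilon_t(x;\xi,\eta)=\psi(x+\xi)-\psi(x).
\end{equation}

Let $\gamma\in\Gamma^h_t$ have shift $\eta$ and let
$\gamma'\in\Gamma^h_{t'}$ have shift $\xi$. Then
\[
\gamma\gamma'(x,y)-\gamma'\gamma(x,y)
=\bigl(0,\ \varepsilon_t(x;\xi,\eta)-\varepsilon_{t'}(x;\eta,\xi)\bigr).
\]
Taking $t=t'$ shows that $\varepsilon_t$ is symmetric in $\xi,\eta$. In
general, the commutator lies in $\Gamma^h_t$ by Lemma~\ref{const}, and its
shift is zero. So it is a translation, commuting with all these groups.
Therefore
\[
\delta_{t,t'}(\xi,\eta)
=\varepsilon_t(x;\xi,\eta)-\varepsilon_{t'}(x;\xi,\eta)
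\]
does not depend on $x$, and it is symmetric and biadditive. It has two
further properties.

First, read with respect to $h$ and $h'$, the bijection
in~(\ref{transport}) has the form $(x,y)\mapsto(x+x_0,\,y+\psi_0(x))$.
Conjugation by it preserves shifts and fixes the translations by
$\{0\}\times W$. So $\delta$ is the same for independent vectors $h,h'$,
and hence for all nonzero $h$. Comparing $h$ with $\mu h$ by means
of~(\ref{scale}), we get
\begin{equation}\label{hom}
\mu\,\delta_{\mu^3t,\mu^3t'}(\xi,\eta)=\delta_{t,t'}(\mu\xi,\mu\eta).
\end{equation}

Second, let $\det(h,u,u')=1$, let $z_1,z_2\in\F_s^*$ and put $z=z_1+z_2$.
Then
\[
\ba(h,u/z_1,z_1\xi)+\ba(h,(u+z_1h)/z_2,z_2\xi)=\ba(h,u/z,z\xi),
\]
and consequently
\[
\varepsilon_{1/z_1}(x;z_1\xi,\eta)
+\varepsilon_{1/z_2}(x+z_1\xi;z_2\xi,\eta)
=\varepsilon_{1/z}(x;z\xi,\eta).
\]
Both right-hand sides are read as zero if $z=0$. By~(\ref{eps}), the last
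identity also holds with all three subscripts equal to $1$. Subtracting,
we see that the map $z\mapsto\delta_{1/z,1}(z\xi,\eta)$, with value $0$ at
$0$, is additive.

We now solve these conditions. Let $s=p^e$ with $p$ prime, and let
$\Sigma=\{1,p,\ldots,p^{e-1}\}$. Every additive map from $\F_s$ to a
vector space over $\F_s$ has a unique expression
$\sum_{\pi\in\Sigma}z^\pi\Lambda_\pi$. Accordingly, a biadditive map
$V\times V\to W$ is uniquely a sum of components, indexed by
$\sigma,\sigma'\in\Sigma$, which are homogeneous of degree $\sigma$ in the
first argument and $\sigma'$ in the second. The second property says that
$z^\sigma\delta^{\sigma\sigma'}_{1/z,1}$ is additive in $z$. Hence
\[
\delta^{\sigma\sigma'}_{t,t'}=\sum_{\pi\in\Sigma,\ \pi\neq\sigma}
\bigl(t^{\sigma-\pi}-(t')^{\sigma-\pi}\bigr)\Lambda^{\sigma\sigma'}_\pi .
\]
Suppose that $\Lambda^{\sigma\sigma'}_\pi\neq0$ for some $\pi\neq\sigma$,
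so that $e\geq2$. Distinct characters of $\F_s^*$ are linearly
independent. So the symmetry of $\delta$ and (\ref{hom}) give,
respectively,
\[
\sigma+\pi'\equiv\sigma'+\pi\ \mbox{ for some }\pi'\in\Sigma,\qquad
1+3(\sigma-\pi)\equiv\sigma+\sigma'\pmod{s-1}.
\]

Represent each residue by a number between $1$ and $s-1$, written in base
$p$. The nonzero digits of a sum of two distinct elements of $\Sigma$ are
two ones. For two equal elements there is a single digit $2$ if $p$ is
odd, and a single digit $1$ if $p=2$. Thus the residue of the sum
determines the two summands. The first congruence now gives
$\sigma=\sigma'$, and the second becomes $\sigma+1\equiv3\pi$. For odd $p$
this is impossible, since $3\pi$ has a single nonzero digit, equal to $1$
if $p=3$ and to $3$ otherwise. For $p=2$ it gives
$\{\sigma,1\}=\{\pi,2\pi\}$ modulo $s-1$, so $\pi=1$ and $\sigma=2$.

Therefore
\[
\delta_{t,t'}=(t-t')\beta,
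\]
where $\beta$ is symmetric, biadditive and homogeneous of degree two in
each argument, and $\beta=0$ unless $s\geq4$ is even. For even $s$ the
groups $\Gamma^h_t$ have exponent two, so $\varepsilon_t(x;\xi,\xi)=0$
by~(\ref{eps}), and $\beta(\xi,\xi)=0$.

Put $f'=f-f_\beta$, where $f_0=0$. In characteristic two,
$(h\times u')\times(h\times u)=\det(h,u,u')\,h$. So by~(\ref{second}) the
function $f_\beta$ has $\varepsilon_t=t\beta$, and the admissible function
$f'$ has $\delta=0$. The regular abelian groups $\Gamma^h_t$ of $C_{f'}$
thus commute with each other, and so they coincide. By
Corollary~\ref{single}, there are bijections $\Psi_k$ from $V\times W$ to
a vector space $X$ that carry $C_{f'}$ onto $\Ham(X)$ and satisfy
\[
\Psi_k(x,y)=\Psi_k(x,0)+\iota_k(y),
\]
with $\iota_k:W\to X$ injective and additive.

The maps $\iota_k$ send $\Ham(W)$ into $\Ham(X)$. For $h=\mu h_k$ put
$\iota_h(y)=\mu^{-1}\iota_k(\mu y)$. Considering the image of
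$\ba(h,u,y)$, we get $\iota_h=\iota_{h+u}=\iota_u$ for independent $h,u$.
Hence all the $\iota_k$ are one linear map $\iota$. Let $\nu$ be a linear
left inverse of $\iota$, and put $\phi_k(x)=\nu\Psi_k(x,0)$. For
$(\bx,\by)\in C_{f'}$ we have $\sum_kh_k\otimes(\phi_k(x_k)+y_k)=0$, that
is, $f'(\bx)=-\sum_kh_k\otimes\phi_k(x_k)$. So the maps
$(x,y)\mapsto(x,\,y+\phi_k(x))$ carry $C_f$ onto $C_{f_\beta}$.
\end{proof}

\begin{theorem}\label{simple}
Up to a renaming of symbols, every simple projective code with $s\geq2$
and $m\geq3$ is a code $\Ham(V)$ or a twisted Hamming code.
\end{theorem}

\begin{proof}
We use induction on $q$. By Corollary~\ref{single} we may assume that
$m=3$ and that the $Z_k$ are not transitive. Replace each symbol by its
orbit under $Z_k$. This gives a code $\bar C$ over $q/|Z_k|<q$ symbols.

The code $\bar C$ inherits (II). Suppose that the images of
$\bc,\bc'\in C$ differ within a basis $B$ of the plane. By
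Lemma~\ref{center}, some element of $A$ takes $\bc'$ to a codeword that
agrees with $\bc$ outside $B$, and so to $\bc$ itself. Hence $\bar C$
satisfies (I), and the fibers of $C\to\bar C$ are the orbits of $A$. Thus
$\bar C$ is simple projective. Its operations $\circ$ are induced by those
of $C$, so its groups are $\bar\Gamma^h_t=\Gamma^h_t/Z_k$.

Suppose that $\bar C$ is the twisted Hamming code of some $\beta$. As
computed in Lemma~\ref{two}, for $t\neq t'$ the commutator group
$[\bar\Gamma^h_t,\bar\Gamma^h_{t'}]$ is generated by the translations by
the values of $(t-t')\beta$. The set of values of $\beta$ is closed under
multiplication by scalars, since every scalar is a square. So this is one
and the same nontrivial group $N$ for all $t\neq t'$. The group
$[\Gamma^h_t,\Gamma^h_{t'}]Z_k$ lies in $\Gamma^h_t\cap\Gamma^h_{t'}$, and
it is the inverse image of $N$ in each of these two groups. Hence all the
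inverse images coincide, and so they lie in $Z_k$. Then $N$ is trivial, a
contradiction.

By induction we may therefore take $\bar C=\Ham(V)$, and $A=\Ham(W)$ by
Lemma~\ref{add}. Choosing one symbol in each orbit of $Z_k$ identifies
$Q_k$ with $V\times W$. Since the fibers are orbits of $A$, we have
$C=C_f$ for some $f$. This $f$ is admissible, and Lemma~\ref{two} applies.
\end{proof}

\section{The codes with completely regular lifts}

We can now collect the results.

\begin{theorem}\label{main}
Let $C$ be any code over an alphabet of $q$ symbols, with its free
coordinates deleted, and let $r\geq2$. Then $C_r$ is completely regular if
and only if the coordinates can be split into blocks of equal size so
that, for some integer $w$ with $1\leq w<q$, one of the following holds.
\begin{itemize}
\item[\rm(a)] $C$ is a Cartesian product of $w$-fold parity codes, one on
each block.
\item[\rm(b)] There are at least three blocks. For every $\bc\in C$ and
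every nonempty $S$, the number of codewords that agree with $\bc$ outside
$S$ is $wq^{|S|-1}$ if $S$ lies in one block, and $w^2q^{|S|-2}$
otherwise.
\item[\rm(c)] $C$ is given by~{\rm(\ref{concat})}, with the blocks as the
sets $P$, where $C^0$ is a code $\Ham(V)$ with $m\geq3$ or a twisted
Hamming code, over $q/w$ symbols.
\end{itemize}
In each case all the lifts of $C$, including $C$ itself, are completely
regular, with the intersection numbers of Theorem~{\rm\ref{array}}.
\end{theorem}

\begin{proof}
By Theorem~\ref{conv}, $C_r$ is completely regular exactly when $C$ is
projective. The case $s=1$ is (a), by Proposition~\ref{reduce}(i). The
case $s\geq2$, $m=2$ is (b), by definition. The case $s\geq2$, $m\geq3$ is
(c), by Propositions~\ref{reduce}(ii) and~\ref{tw} and
Theorem~\ref{simple}.
\end{proof}

\begin{corollary}\label{d3}
Let $C$ be a code over any alphabet, with $|C|>1$ and $d\geq3$, and let
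$r\geq2$. Then $C_r$ is completely regular if and only if $C$ is
equivalent to
\begin{itemize}
\item an MDS code with $d=3$, or
\item a code $\Ham(V)$ with $m\geq3$, or
\item a twisted Hamming code.
\end{itemize}
If $C$ is linear over $\F_q$, this happens if and only if $C$ is an
$[n,n-2,3]_q$ code, or is monomially equivalent to the lift to $\F_q$ of a
Hamming code over a subfield (possibly $\F_q$ itself).
\end{corollary}

\begin{proof}
A projective code has $d=1$ if $w>1$, and $d\leq2$ if $\lambda>1$. So we
need only consider simple codes. Those with $s=1$ have one codeword. Those
with $s\geq2$ and $m=2$ are the MDS codes with $d=3$. The others are given
by Theorem~\ref{simple}.

If $C$ is linear and $m\geq3$, apply the proof of Lemma~\ref{add} to $C$
itself. All the subgroups and maps there are $\F_q$-linear, and $W$ has
dimension one over $\F_q$. So $R$ is a subfield of $\F_q$ and the
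equivalence is monomial.
\end{proof}

\begin{remark}
The family {\rm(b)} is characterized by its parameters, and we do not list
its members up to equivalence. Already for $n=4$ and $w=1$, such a list
would contain all pairs of orthogonal Latin squares.
\end{remark}

\begin{remark}
By Theorem~{\rm\ref{array}} with $r=1$, a code of
Corollary~{\rm\ref{d3}} is perfect exactly when $q=s$. So a perfect code
with $|C|>1$ and $d\geq3$ has a completely regular lift $C_r$, $r\geq2$,
if and only if it has $d=3$ and length $q+1$, or is equivalent to a
Hamming code.
\end{remark}

We close with the connection to distance-regular graphs.

\begin{remark}
In the last two cases of Corollary~{\rm\ref{d3}} we have $q=s^k$, and
$C_r$ has the intersection array of the bilinear forms graph of
$m\times kr$ matrices over $\F_s$ {\rm\cite[Sec.~9.5]{BCN}}. The twisted
codes realize such arrays without being equivalent to additive codes. The
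smallest one has $s=4$, $V=\F_4^2$, $W=\F_4$ and
$\beta(\xi,\eta)=\det(\xi,\eta)^2$. It is a code of length $21$ over $64$
symbols, with $64^{18}$ codewords and intersection array
$(1323,1200,768;\,1,20,336)$.
\end{remark}

\end{document}
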